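\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CoH}{H}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[A short proof of Guld's theorem]{A short proof that finite groups of
birational automorphisms are almost nilpotent of class at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A.~Guld says that, for a variety $X$ over a field of characteristic
zero, every finite subgroup of $\Bir(X)$ has a nilpotent subgroup of class at most
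two whose index is bounded in terms of $X$.\\
We give a short proof. The main part of the original argument, a construction of
invariant subvarieties and their normal bundles, is replaced by taking determinants
on the cohomology of equivariant line bundles. The Jordan property for rationally
connected varieties is not assumed, and comes out as a special case.
\end{abstract}

\keywords{birational automorphism group, Jordan group, nilpotent group, Euler characteristic}
\maketitle

\section{Introduction}

\begin{defn}
Let $c$ be a positive integer. We say that a group is \emph{nilpotently Jordan of
class at most $c$} if, for some integer $J$, each of its finite subgroups has a
subgroup of index at most $J$ which is nilpotent of class at most $c$. For $c=1$
we simply say \emph{Jordan}.
\end{defn}

\begin{thm}[A.~Guld, \cite{Gu20}]
\label{main}
Let $X$ be a variety over a field of characteristic zero. Then $\Bir(X)$ is
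nilpotently Jordan of class at most two.
\end{thm}

\subsection{History}
J.-P.~Serre proved that the plane Cremona group is Jordan (\cite{Se09}), and
V.~L.~Popov raised the question for arbitrary varieties (\cite{Po11}).
Yu.~G.~Zarhin showed that the answer is negative for the product of a complex
elliptic curve and the projective line (\cite{Za14}), so the class in
Theorem~\ref{main} cannot be lowered. Yu.~Prokhorov and C.~Shramov gave a positive
answer for non-uniruled varieties (\cite{PS14}) and for rationally connected
varieties (\cite{PS16}). The second result rests on the boundedness of Fano
varieties, later proved by C.~Birkar (\cite{Bi21}).

For arbitrary varieties A.~Guld first obtained nilpotency class at most $\dim X$
(\cite{Gu19}), and then class at most two (\cite{Gu20}). We know of no other proof
of Theorem~\ref{main}. In the converse direction, D.~R.~Szab\'o constructed for
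every $r$ a variety whose birational automorphism group contains all finite
nilpotent groups of class at most two and rank at most $r$ (\cite{Sz23}).

Our main tool is the equality $\chi(\OO)=1$ on a smooth projective rationally
connected variety. J.~Xu applied it to $p$-groups of birational automorphisms
(\cite{Xu20}), through a fixed point theorem of O.~Haution (\cite{Ha19}). Closer
to our use, A.~Duncan and S.~Sharma bounded the obstruction to linearizing an
invariant line bundle $\LL$ by means of the integers $k\chi(\LL^k)$ (Theorem 1.3
in \cite{DS25}), starting from an observation which they attribute to
A.~Kuznetsov. Our Lemma~\ref{key} is a semilinear version of their argument. The
contribution of this article is to show that such a lemma can replace the geometric
construction of \cite{Gu20}.

\subsection{Description of the proof}
In this outline we pass to subgroups of bounded index without comment. Let
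$G\leqq\Bir(X)$ be finite, and let $N$ be the kernel of its action on the base $Z$
of the maximal rationally connected fibration. As $Z$ is non-uniruled, $G/N$ is
Abelian. So it suffices to make $N$ central in $G$.

We begin as in \cite{Gu19}. The Minimal Model Program turns $X$ into a Mori fibre
space $F\to B$ over $Z$. Let $M$ be the kernel of the action on $B$. By induction on
the dimension, $[G,N]\leqq M$. The anticanonical embedding of the generic fibre gives
a faithful semilinear representation of $G$ of bounded dimension, and by Jordan's
theorem it splits into summands on which $M$ acts by scalars. This makes $M$
central, which by itself lets the nilpotency class grow by one at each step.

In \cite{Gu20} the growth is avoided as follows. A component of the fixed locus on
a Mori fibre space is lifted back through all flips and contractions, so that it
keeps rationally connected fibres. This is repeated until one reaches a subvariety
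fixed by $N$, and then its normal bundle is examined.

We show instead that $[G,N]$ has bounded order. The determinant of each summand
extends to an equivariant line bundle $\LL$ on a resolution of $B$. An element of
$[G,N]$ acts on $\LL$ by a scalar $\zeta$. Being a product of commutators, it has
determinant one on the cohomology of $\LL^k$ along the generic fibre of $B\to Z$.
Hence $\zeta^{k\chi(\LL^k)}=1$ for all $k$. Since $\chi(\LL^k)$ is a polynomial of
bounded degree with constant term $1$, this bounds the order of $\zeta$, and with it
the order of $[G,N]$. As $N$ has boundedly many generators, its centralizer then has
bounded index, and the induction closes.

Four deep results are quoted (Theorems \ref{MRC}, \ref{nu}, \ref{MMP} and
\ref{BAB}). All four are also inputs of \cite{Gu20}. We do not need its other main
inputs: the theorem of C.~D.~Hacon and J.~McKernan on rationally connected
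subvarieties (\cite{HM07}), the fixed point theorem and the Jordan theorem of
\cite{PS16}, and the bound on the number of generators of finite groups acting on a
non-uniruled variety. No statement of \cite{Gu19}, \cite{Gu20} or \cite{DS25} is
assumed.

\subsection{Structure of the article}
Section~\ref{P} lists the quoted results and makes the standard reductions.
Section~\ref{FGV} constructs the semilinear representation and proves the key lemma
on commutators. Section~\ref{JSL} splits the representation into eigenspaces.
Section~\ref{PMT} carries out the induction.

\section{Preliminaries}
\label{P}

\subsection{Conventions}
Varieties are integral. For a finite group $G$, a \emph{$G$-variety} is a projective
complex variety with a biregular, not necessarily faithful, action of $G$. We put
$[g,n]=gng^{-1}n^{-1}$, and $[G,N]$ denotes the subgroup generated by these elements
for $g\in G$ and $n\in N$. A group $H$ is nilpotent of class at most two exactly when
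$[H,H]$ is central in $H$.

\subsection{Reduction to the field of the complex numbers}
This reduction is standard, and is made in the same way in \cite{Gu20}.

\begin{lem}
\label{C}
Theorem~\ref{main} follows from its special case for smooth projective complex
varieties.
\end{lem}

\begin{proof}
Let $X$ be a variety over $k$ and $G\leqq\Bir(X)$ a finite subgroup. The algebraic
closure $k'$ of $k$ in $k(X)$ is finite over $k$, and a subgroup of $G$ of index at
most $[k':k]$ acts trivially on it. The normalization of $X$ is a geometrically
integral variety over $k'$. So we may suppose that $X$ is geometrically integral.

Choose a model $X_0$ of $X$ over a finitely generated subfield $k_0\subseteq k$, and
an embedding $k_0\hookrightarrow\CC$, both independent of $G$. The elements of $G$ are
defined over a finitely generated extension $k_1\subseteq k$ of $k_0$, and the
embedding extends to $k_1$. Hence $G$ embeds into $\Bir(X_0\times_{k_0}\CC)$. The
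complex variety $X_0\times_{k_0}\CC$ does not depend on $G$, and we may replace it by
a smooth projective model.
\end{proof}

\subsection{Rationally connected fibrations}
We use three standard facts about a smooth projective rationally connected complex
variety $Y$ (see Chapter 4 of \cite{De01}, in particular Corollary 4.18).
\begin{itemize}
\item A smooth projective variety dominated by $Y$ under a rational map is rationally
connected.
\item If $\dim Y>0$, then $K_Y$ is not pseudo-effective.
\item $\CoH^i(Y,\OO_Y)=0$ for $i>0$, and so $\chi(Y,\OO_Y)=1$.
\end{itemize}

The next theorem describes the maximal rationally connected (MRC) fibration
(Section IV.5 of \cite{Ko96} and Corollary 1.4 in \cite{GHS03}).

\begin{thm}
\label{MRC}
For a smooth projective complex variety $X$ there is a dominant rational map
$\phi:X\dashrightarrow Z$ to a smooth projective variety, such that
\begin{itemize}
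\item $\phi$ restricts to a proper morphism with rationally connected fibres between
dense open subsets,
\item $Z$ is non-uniruled (possibly a point),
\item $\Bir(X)$ acts birationally on $Z$, and $\phi$ is equivariant.
\end{itemize}
\end{thm}

The only thing we need to know about the base is Theorem 1.8(ii) of \cite{PS14}.

\begin{thm}
\label{nu}
If $Z$ is a non-uniruled complex variety, then there is a constant $J(Z)$ such that
every finite subgroup of $\Bir(Z)$ has an Abelian subgroup of index at most $J(Z)$.
\end{thm}

\subsection{Regularization}

\begin{defn}
A \emph{rationally connected $G$-fibration} is a surjective equivariant morphism
$X\to Z$ of smooth $G$-varieties whose general fibres are (irreducible and) rationally
connected. Its \emph{relative dimension} is $\dim X-\dim Z$.
\end{defn}

\begin{lem}
\label{reg}
Let $\phi:X\dashrightarrow Z$ be as in Theorem~\ref{MRC}, and let $G\leqq\Bir(X)$ be
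finite. Then $\phi$ is equivariantly birational to a rationally connected
$G$-fibration.
\end{lem}

\begin{proof}
Both $X$ and $Z$ are equivariantly birational to smooth $G$-varieties $X'$ and $Z'$
(Lemma-Definition 3.1 in \cite{PS14}). Let $X''$ be an equivariant resolution of the
closure of the graph of $X'\dashrightarrow Z'$. The general fibres of $X''\to Z'$ are
smooth and birational to those of $\phi$, so they are rationally connected.
\end{proof}

\subsection{The Minimal Model Program}
The following is the equivariant form of Corollary 1.3.3 in \cite{BCHM10}. For the
Minimal Model Program with a finite group action see Section 2.2 of \cite{KM98} and
the survey \cite{Pr21}.

\begin{thm}
\label{MMP}
Let $X\to Z$ be a surjective equivariant morphism of smooth $G$-varieties with
connected fibres, such that the canonical divisor of a general fibre is not
pseudo-effective. Then there are equivariant surjective morphisms $F\to B\to Z$ of
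normal $G$-varieties, such that
\begin{itemize}
\item $F$ has terminal singularities and is equivariantly birational to $X$ over $Z$,
\item $F\to B$ has connected fibres, $\dim B<\dim F$, and $-K_F$ is ample over $B$.
\end{itemize}
\end{thm}

\subsection{Boundedness of Fano varieties}
We use Theorem 1.1 of \cite{Bi21} in the following standard form.

\begin{thm}
\label{BAB}
For every $d$ there are positive integers $m(d)$ and $r(d)$ such that, on every
complex Fano variety $Y$ of dimension at most $d$ with terminal singularities,
$-m(d)K_Y$ is a very ample Cartier divisor and $\dim\CoH^0(Y,-m(d)K_Y)\leqq r(d)$.
\end{thm}

\section{Finite group actions on rationally connected fibrations}
\label{FGV}

\begin{defn}
Let $B$ be a $G$-variety. A \emph{semilinear representation} of $G$ over $\CC(B)$ is a
finite dimensional $\CC(B)$-vector space $V$ with an action of $G$ by additive maps,
such that $g(\lambda v)=g(\lambda)g(v)$ for $g\in G$, $\lambda\in\CC(B)$ and $v\in V$.
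\end{defn}

Elements which act trivially on $B$ act linearly on $V$. All roots of unity of
$\CC(B)$ lie in $\CC$, so they are fixed by $G$.

\subsection{Building a semilinear representation from a Mori fibre space}
This construction is the one used in \cite{Gu19}.

\begin{lem}
\label{Fano}
Let $d$ be a positive integer. If
\begin{itemize}
\item $X\to Z$ is a rationally connected $G$-fibration with $0<\dim X-\dim Z\leqq d$,
\item $G$ acts faithfully on $X$,
\end{itemize}
then there exist
\begin{itemize}
\item a rationally connected $G$-fibration $B\to Z$ of relative dimension less than $d$,
\item a faithful semilinear representation $V$ of $G$ over $\CC(B)$ of dimension at
most $r(d)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $F\to B\to Z$ from Theorem~\ref{MMP}. Put $L=\CC(B)$ and $m=m(d)$, and let $F_L$
be the generic fibre of $F\to B$. It becomes a Fano variety with terminal
singularities over $\overline{L}$, and $\overline{L}\cong\CC$ as abstract fields. Hence,
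by Theorem~\ref{BAB}, $-mK_{F_L}$ is very ample and $V=\CoH^0(F_L,-mK_{F_L})$ has
dimension at most $r(d)$, since both properties can be checked over $\overline{L}$.

The sheaf $\OO_F(-mK_F)$ is naturally $G$-equivariant and restricts to
$\OO(-mK_{F_L})$, so $V$ is a semilinear representation over $L$. The ratios of non-zero
elements of $V$ generate the field $\CC(F)=\CC(X)$, so $G$ acts faithfully on $V$.

Finally, replace $B$ by an equivariant resolution, which does not change $L$. The
general fibres of $B\to Z$ are now smooth, and they are dominated by those of
$X\to Z$. Hence they are rationally connected.
\end{proof}

\subsection{Bound on the order of commutators}
The next lemma is the key step.

\begin{lem}
\label{key}
Let $d$ be a positive integer. If
\begin{itemize}
\item $f:B\to Z$ is a rationally connected $G$-fibration of relative dimension less
than $d$,
\item $N$ is the kernel of the action of $G$ on $Z$,
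\item $W$ is a one dimensional semilinear representation of $G$ over $\CC(B)$,
\item $x\in[G,N]$ acts trivially on $B$,
\end{itemize}
then $x^{d!}$ acts trivially on $W$.
\end{lem}

\begin{proof}
We first note that $x$ has determinant one on every semilinear representation $U$ of
$G$ over $\CC(Z)$. Indeed, $N$ acts linearly on $U$. Let $g\in G$ and $n\in N$, and let
$(u_j)$ be a basis of $U$. The matrix of $gng^{-1}$ in the basis $(gu_j)$ is obtained by
applying $g$ to the entries of the matrix of $n$ in the basis $(u_j)$. Since $\det n$ is
a root of unity,
\[
\det(gng^{-1})=g(\det n)=\det n .
\]
So the homomorphism $\det:N\to\CC^*$ is trivial on $[G,N]$.

The element $x$ acts on $W$ as multiplication by a root of unity $\zeta$. Choose
$0\neq w\in W$. The subsheaf $\sum_{g\in G}\OO_B\cdot g(w)$ of the constant sheaf $W$ on
$B$ is coherent, $G$-equivariant and of rank one. As $B$ is smooth, its double dual
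$\LL$ is a $G$-equivariant line bundle. The generic stalk of $\LL$ is $W$, so $x$ acts
on the tensor power $\LL^k$ as multiplication by $\zeta^k$.

Let $B_\eta$ be the generic fibre of $f$. The space $\CoH^i(B_\eta,\LL^k)$ is the generic
stalk of the equivariant coherent sheaf $R^if_*\LL^k$. It is therefore a semilinear
representation of $G$ over $\CC(Z)$, and $x$ acts on it as the scalar $\zeta^k$. By the
first paragraph, $\zeta^{k\dim\CoH^i(B_\eta,\LL^k)}=1$. Taking the alternating product over
$i$, we get
\begin{equation}
\label{det}
\zeta^{kP(k)}=1\quad\text{for all }k\geqq1,\qquad\text{where }P(k)=\chi(B_\eta,\LL^k).
\end{equation}

By the Riemann--Roch theorem $P$ is a polynomial of degree less than $d$, so its $d$-th
finite difference vanishes. Moreover $P(0)=1$, because the general fibres of $f$ are
smooth and rationally connected, and $\chi(\OO)$ is constant in flat families. Hence
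\[
1=P(0)=\sum_{k=1}^{d}(-1)^{k+1}\binom{d}{k}P(k).
\]
Multiplying by $d!$ expresses $d!$ as an integral linear combination of the numbers
$kP(k)$ with $1\leqq k\leqq d$. Now \eqref{det} gives $\zeta^{d!}=1$.
\end{proof}

\section{A Jordan type lemma on semilinear groups}
\label{JSL}

We recall Jordan's theorem (Theorem 36.13 in \cite{CR62}). It also applies over the
fields $\CC(B)$, since they embed into $\CC$ as abstract fields.

\begin{thm}
\label{Jor}
For every $r$ there is a constant $J_r$ such that each finite subgroup of $\GL(r,\CC)$
has a normal Abelian subgroup of index at most $J_r$.
\end{thm}

The eigenspace argument below is taken from \cite{Gu19}; compare also Lemma 5.2 in
\cite{Se09}.

\begin{lem}
\label{eigen}
For every positive integer $r$ there is a constant $I=I(r)$ such that, if
\begin{itemize}
\item $B$ is a $G$-variety and $M$ is the kernel of the action of $G$ on $B$,
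\item $V$ is a faithful semilinear representation of $G$ over $\CC(B)$ of dimension at
most $r$,
\end{itemize}
then there exist
\begin{itemize}
\item a decomposition $V=V_1\oplus\dots\oplus V_t$ into non-zero subspaces permuted by $G$,
\item a subgroup $A\leqq M$ of index at most $I$ which acts by scalars on each $V_i$.
\end{itemize}
Moreover, every subgroup of $M$ is generated by at most $r+I$ elements.
\end{lem}

\begin{proof}
The group $M\leqq\GL(V)$ has a normal Abelian subgroup $A_0$ of index $j\leqq J_r$. As
$A_0$ is diagonalizable, each of its subgroups is generated by at most $r$ elements. Let
$A$ be generated by the $j$-th powers of the elements of $M$. It is normal in $G$, it
lies in $A_0$, and $A_0/A$ has exponent dividing $j$. Thus $|M:A|\leqq j^{r+1}$, and we
put $I=J_r^{r+1}$.

Let $V_1,\dots,V_t$ be the common eigenspaces of $A$. If $A$ acts on $v\in V$ through a
character $\lambda:A\to\CC^*$, then for $g\in G$ and $a\in A$ we have
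\[
a(gv)=g\bigl(\lambda(g^{-1}ag)v\bigr)=\lambda(g^{-1}ag)\,gv .
\]
So $G$ permutes the $V_i$. Finally, a subgroup $S\leqq M$ is generated by at most $r$
generators of $S\cap A$ together with at most $I$ coset representatives.
\end{proof}

\section{Proof of the Main Theorem}
\label{PMT}

We first show that, up to bounded index, the subgroup acting along the fibres is
central.

\begin{thm}
\label{central}
For every non-negative integer $d$ there are constants $s(d)$ and $C(d)$ such that, if
\begin{itemize}
\item $X\to Z$ is a rationally connected $G$-fibration of relative dimension at most $d$,
\item $G$ acts faithfully on $X$, and $N$ is the kernel of its action on $Z$,
\end{itemize}
then
\begin{itemize}
\item every subgroup of $N$ is generated by at most $s(d)$ elements,
\item $G$ has a subgroup $H$ of index at most $C(d)$ such that $N\cap H$ is central in $H$.
\end{itemize}
\end{thm}

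\begin{proof}
We use induction on $d$. If $\dim X=\dim Z$, then $X\to Z$ is birational and $N$ is
trivial. In particular we can take $s(0)=0$ and $C(0)=1$.

Suppose that $\dim X>\dim Z$. Take $B\to Z$ and $V$ from Lemma~\ref{Fano}, and put
$r=r(d)$ and $I=I(r)$. Let $M\leqq N$ be the kernel of the action on $B$, and take $A$
and $V_1,\dots,V_t$ from Lemma~\ref{eigen}.

The induction hypothesis applies to the action of $G/M$ on $B\to Z$, whose kernel on
$Z$ is $N/M$. Together with the last claim of Lemma~\ref{eigen}, it gives the first
assertion with $s(d)=s(d-1)+r+I$. It also gives a subgroup $G_1\leqq G$ of index at most
$C(d-1)$ such that $[G_1,N\cap G_1]\leqq M$. Let $G_2\leqq G_1$ be the subgroup preserving
every $V_i$, so that $|G_1:G_2|\leqq r!$. Put
\[
N_2=N\cap G_2,\qquad D=[G_2,N_2]\leqq M .
\]

We bound the order of $D$. An element $x\in D\cap A$ acts on $V_i$ by a scalar
$\lambda_i$, and it is determined by $\lambda_1,\dots,\lambda_t$. Apply Lemma~\ref{key} to
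the group $G_2$, taking for $W$ the top exterior power of $V_i$. We get
$\lambda_i^{d!\dim V_i}=1$, which leaves at most $r\cdot d!$ possibilities for each
$\lambda_i$. Since $t\leqq r$,
\[
|D|\leqq|M:A|\cdot|D\cap A|\leqq b,\qquad\text{where }b=I\cdot(r\cdot d!)^r .
\]

The $G_2$-conjugates of an element $n\in N_2$ lie in the coset $Dn$, so the centralizer
of $n$ has index at most $b$ in $G_2$. As $N_2$ is generated by at most $s(d)$ elements,
its centralizer $H$ in $G_2$ has index at most $b^{s(d)}$ (the same count appears in
Lemma 2.8 of \cite{PS14}). The group $N\cap H$ lies in $N_2$, so it is central in $H$.
We can take $C(d)=C(d-1)\cdot r!\cdot b^{s(d)}$.
\end{proof}

\begin{thm}
\label{AlmostMain}
Let $X$ be a smooth projective complex variety, let $Z$ be the base of its MRC
fibration, and put $e=\dim X-\dim Z$. Every finite subgroup $G\leqq\Bir(X)$ has a
nilpotent subgroup of class at most two and of index at most $C(e)J(Z)$.
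\end{thm}

\begin{proof}
By Lemma~\ref{reg} we may suppose that $X\to Z$ is a rationally connected
$G$-fibration; this does not change the group $\Bir(Z)$. Let $N$ be the kernel of the
action on $Z$, and take $H\leqq G$ from Theorem~\ref{central}. By Theorem~\ref{nu}, the
group $H/(N\cap H)\leqq\Bir(Z)$ has an Abelian subgroup of index at most $J(Z)$. Let
$H_0$ be its preimage in $H$. Then $|G:H_0|\leqq C(e)J(Z)$, and $[H_0,H_0]$ lies in the
central subgroup $N\cap H$.
\end{proof}

\begin{rem}
If $X$ is rationally connected, then $Z$ is a point, $N=G$, and $H$ is Abelian. So the
argument also proves that the birational automorphism groups of rationally connected
complex varieties of a given dimension are Jordan with a common constant (Theorem 1.8
in \cite{PS16}).
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{C} it suffices to treat a smooth projective complex variety $X$. This is
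done by Theorem~\ref{AlmostMain}, since the bound $C(e)J(Z)$ depends on $X$ alone.
\end{proof}

\end{document}
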